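# Counting convex permutominoes by the maximum of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that there are $2(n+3)4^{n-2}-\frac n2\binom{2n}{n}$ convex permutominoes of size $n$. A convex permutomino is determined by two sets and an integer. For fixed sets, the possible integers form a nonempty interval whose ends are given by the maxima of two lattice walks. The formula follows by averaging the length of this interval.

## 1. Introduction

A *polyomino* is a finite union of unit lattice cells with connected interior, taken up to translation. It is *convex* if each of its rows and columns is connected. Its boundary is then a simple polygon, whose maximal straight segments we call *sides*.

A *convex permutomino of size $n$* is a convex polyomino with bounding box $[0,n]^2$ that has exactly one side on each of the lines $x=i$ and $y=i$, for $i=0,\dots,n$. The definition in [5] asks instead that the odd-numbered corners and the even-numbered corners each form a permutation matrix. The two definitions agree, because the corners on a grid line are the endpoints of the sides on that line, and each side has one odd and one even endpoint.

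**Theorem 1** ([5], [2]). *For every $n\ge1$, the number of convex permutominoes of size $n$ is*
$$f_n=2(n+3)\,4^{n-2}-\frac n2\binom{2n}{n}.$$

### Previous proofs

Disanto, Frosini, Pinzani and Rinaldi [5] grow convex permutominoes by four operations and solve the resulting functional equations with two applications of the kernel method. Independently, Boldi, Lonati, Radicioni and Santini [2] obtained the count by characterizing and enumerating a transform of the defining pairs of permutations.

Two later proofs are more combinatorial.

- Disanto, Duchi, Pinzani and Rinaldi [4] derive a bijective proof from their enumeration of several classes of *permutominides*, a larger family in which the boundary may cross itself.
- Duchi [6] passes to coloured square permutations through a bijection from [1], and encodes these by two binary words and a mark. She runs a decoding algorithm and classifies its failures in terms of two families of directed objects. She then subtracts the failures using generating functions.

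### What is new

I take the idea of a code made of two binary words and a mark from [6]. Borga and Slivken [3] use such a code for square permutations. The new step is to fix the two words and solve explicitly for the mark.

Put $m=n-1$ and $[k]=\{1,\dots,k\}$, with $[0]=\varnothing$. For $A,B\subseteq[m]$, write
$$A_k=|A\cap[k]|,\qquad M(A,B)=\max_{0\le k\le m}(A_k-B_k).$$

The *profile* of a convex permutomino is the following pair $(U,L)$ of subsets of $[m]$:

- $k\in U$ if the side on $x=k$ belongs to the upper boundary, the clockwise arc from the leftmost side to the rightmost side;
- $k\in L$ if the side on $y=k$ belongs to the left boundary, the clockwise arc from the lowest side to the highest side.

**Theorem 2.** *Let $U,L\subseteq[m]$ be arbitrary, and put $R=\{i\in[m]:n-i\notin L\}$. The number of convex permutominoes of size $n$ with profile $(U,L)$ is*
$$|L|+1-M(L,U)-M(U,R),$$
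*and this number is at least $1$.*

To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. (My comparison with [4] rests on its stated results rather than its full text.)

The proof is simpler than those above in a concrete sense. It uses no generating functions, recursive construction or decoding algorithm. It does not analyse self-crossing boundaries, and it does not count any auxiliary class of polyominoes or permutations. Apart from the encoding, it needs one observation about unimodal sequences, one short inequality, and the classical reflection principle [8, Ch. III], whose argument is included.

## 2. Proof of Theorem 2

### The encoding

Let $P$ be a convex permutomino with profile $(U,L)$. Write its columns as $[k,k+1]\times[b_k,t_k]$, for $0\le k\le m$.

Number the horizontal sides $0,1,\dots,n$ clockwise, starting from the lowest, and let $y_j$ be the height of side $j$. Indices of $y$ are read modulo $n+1$. Since the rows are connected, the boundary crosses the middle line of each row exactly twice. So the heights rise from $0$ to $n$ and then fall:
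$$(y_0,\dots,y_n)=(\,0,\ \ L\text{ in increasing order},\ \ n,\ \ [m]\setminus L\text{ in decreasing order}\,).\tag{1}$$

Suppose the top of column $0$ lies on side $p$. Then its bottom lies on side $p-1$. For $k\in[m]$, the line $x=k$ carries exactly one side. Hence, on passing from column $k-1$ to column $k$, exactly one of two things happens:

- if $k\in U$, the top moves to the next horizontal side;
- if $k\notin U$, the bottom moves to the previous horizontal side.

Therefore
$$t_k=y_{p+U_k},\qquad b_k=y_{p+U_k-k-1}.\tag{2}$$
No top lies on side $0$, and every column has positive height, so
$$1\le p+U_k\le n\quad\text{and}\quad y_{p+U_k}>y_{p+U_k-k-1}\qquad(0\le k\le m).\tag{3}$$

**Lemma 3.** *Fix $U,L\subseteq[m]$ and define $y$ by (1). Then $P\mapsto p$ is a bijection from the convex permutominoes with profile $(U,L)$ to the integers satisfying (3).*

*Proof.* The map is injective by (2). Conversely, let $p$ satisfy (3), and define columns by (2). They have positive height, and adjacent columns agree in exactly one of top and bottom. So they form a polyomino with connected columns and exactly one side on each of the lines $x=0,\dots,n$.

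Going clockwise, its bottoms and tops have heights $b_m,\dots,b_0,t_0,\dots,t_m$. By (2), its horizontal sides therefore have the successive heights
$$y_{p+|U|-n},\ \dots,\ y_{p+|U|},$$
which is exactly one period of $y$. So there is exactly one side at each height $0,\dots,n$. By (1), the boundary crosses the middle line of each row exactly twice, so the rows are connected. We have built a convex permutomino, and it has the given $U$, $L$ and $p$. ∎

### Solving for $p$

Put $h=|L|+1$, so that $y_h=n$ and $h+|R|=n$.

**Lemma 4.** *For $1\le j\le n$ and $0\le k\le m$,*
$$y_j>y_{j-k-1}\iff L_k<j\le h+R_k .$$

*Proof.* Read the other $n$ entries of the cyclic sequence (1) backwards from $y_j$. We are comparing $y_j$ with the $(k+1)$st entry read.

If $j\le h$, all the smaller entries come first, and there are $y_j$ of them. So $y_j>y_{j-k-1}$ exactly when $y_j>k$. Since $y_j$ is the $j$th smallest element of $L\cup\{n\}$, this means $j>L_k$.

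If $j>h$, all the larger entries come first, and there are $n-y_j$ of them. So $y_j>y_{j-k-1}$ exactly when $n-y_j\le k$. Since $n-y_j$ is the $(j-h)$th smallest element of $R$, this means $j\le h+R_k$.

In each case the other bound on $j$ is automatic, because $L_k<h\le h+R_k$. ∎

The bounds $L_k<j\le h+R_k$ themselves force $1\le j\le n$. So Lemma 4 shows that (3) is equivalent to $L_k<p+U_k\le h+R_k$ for all $k$, that is, to
$$\boxed{\,M(L,U)<p\le h-M(U,R).\,}\tag{4}$$

It remains to see that this interval is nonempty. Given $0\le i,k\le m$, put $d=\max(k-i,0)$. Then $i\le m-d$, $\;d\le k$ and $U_k-U_i\le d$. Hence
$$(L_i-U_i)+(U_k-R_k)\le L_{m-d}+d-R_d=|L|.$$
The last equality holds because $d-R_d$ counts the members of $L$ among the $d$ largest elements of $[m]$. Maximizing over $i$ and $k$ gives $M(L,U)+M(U,R)\le h-1$.

So (4) has exactly $h-M(L,U)-M(U,R)\ge1$ integer solutions. By Lemma 3, this proves Theorem 2. ∎

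## 3. Proof of Theorem 1

Let $A,B$ be independent uniformly random subsets of $[m]$, and put $\mu=\mathbb E\,M(A,B)$. Sum Theorem 2 over all $4^m$ profiles. The mean of $|L|$ is $m/2$, and $L\mapsto R$ permutes the subsets of $[m]$, so
$$f_n=4^m\Bigl(\frac m2+1-2\mu\Bigr).\tag{5}$$

Now $M=M(A,B)$ is the maximum of the walk $S_k=A_k-B_k$, whose steps are independent, symmetric and lie in $\{-1,0,1\}$. Since $S_m+m=|A|+|[m]\setminus B|$ is a sum of $2m$ independent fair bits,
$$q_d:=\Pr(S_m=d)=4^{-m}\binom{2m}{m+d}.$$

For $j\ge1$, reflect the walk after its first visit to $j$. This preserves probability, and it exchanges the walks that reach $j$ and end below $j$ with the walks that end above $j$. Thus
$$\Pr(M\ge j)=\Pr(S_m\ge j)+\Pr(S_m>j).\tag{6}$$
Summing over $j\ge1$ gives $\mu=\sum_{d\ge1}(2d-1)q_d$.

By symmetry, $\sum_{d\ge1}q_d=(1-q_0)/2$. Also $(m-d)q_d=(m+d+1)q_{d+1}$, so the remaining sum telescopes:
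$$\sum_{d\ge0}2d\,q_d=\sum_{d\ge0}\bigl[(m+d)q_d-(m+d+1)q_{d+1}\bigr]=mq_0 .$$
Hence $2\mu=(2m+1)q_0-1$. Substituting into (5), with $m=n-1$, gives
$$f_n=\Bigl(\frac m2+2\Bigr)4^m-(2m+1)\binom{2m}{m}=2(n+3)\,4^{n-2}-\frac n2\binom{2n}{n}.\qquad∎$$

## 4. Examples and consequences

**Examples.** Take $n=4$ and $U=L=\{1,3\}$. Then $y=(0,1,3,4,2)$, $h=3$ and $R=\{2\}$. We have $M(L,U)=0$ and $M(U,R)=1$, so (4) gives $p\in\{1,2\}$:

```
   p = 1         p = 2
  . . . #       . # # .
  . # # #       # # # .
  . # . .       # # # #
  # # . .       . . # #
```

For $n=3$, the profiles $U=L=\{1\}$ and $U=L=\{2\}$ each give two permutominoes, and the other fourteen profiles each give one. The total is $f_3=18$.

**The generating function.** Since $\sum_{m\ge0}(2m+1)\binom{2m}{m}z^m=(1-4z)^{-3/2}$, Theorem 1 is equivalent to the series found in [5]:
$$\sum_{n\ge1}f_nz^n=\frac{2z(1-3z)}{(1-4z)^2}-\frac{z}{(1-4z)^{3/2}}.$$

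**Directed convex permutominoes.** These are the convex permutominoes containing the lower left cell of their bounding box, that is, those with $p=1$. Since the interval (4) is nonempty, it contains $1$ exactly when $M(L,U)=0$. By (6) and symmetry, $\Pr(M=0)=q_0+q_1$. Their number is therefore
$$\binom{2m}{m}+\binom{2m}{m+1}=\frac12\binom{2n}{n},$$
which recovers a result of [7], also derived in [5].
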